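\documentclass[12pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref,cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\oR}{\otimes_{\mathbf R}}

\begin{document}

\title[A short proof of slope 1 stability]{A short proof of the criterion for slope 1 homological stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ørsnes Jansen--Miller deducing slope $1$ homological stability for an $\N$-graded $\E_2$-algebra from the vanishing of its $\E_1$-homology below the diagonal. The proof rests on a splitting of the bar construction, and uses neither $\E_2$-cells nor any earlier stability theorem.
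\end{abstract}

\maketitle

Homological stability for a graded $\E_k$-algebra can often be deduced from a vanishing line in its $\E_1$- or $\E_k$-homology \cite{KM,GKRW}. Kupers--Miller--Patzt \cite[Proposition 5.1]{KMP} obtained slope $1$ in this way for $\E_3$-algebras with $2$ inverted, and Ørsnes Jansen--Miller \cite[Theorem 1]{OJM} did so for $\E_2$-algebras over any commutative ring. The proof in \cite{OJM} builds the given algebra by attaching $\E_2$-cells to an auxiliary one, whose stability comes from that of the bounded symmetric powers of the plane. Here we give a direct argument, which only involves tensor products of modules.

Our notation follows \cite{GKRW}. In a bidegree $(n,d)$ we call $n$ the grading and $d$ the degree. The theorem reads as follows.

\begin{theorem}[Ørsnes Jansen--Miller]\label{main}
Let $\bA$ be a non-unital $\E_2$-algebra in $\operatorname{sMod}_\Bbbk^{\N}$, for a commutative ring $\Bbbk$, such that $H_{*,0}(\overline{\bA})$ is the polynomial ring $\Bbbk[\sigma]$ on a class $\sigma\in H_{1,0}(\bA)$. Suppose that $H^{\E_1}_{n,d}(\bA)=0$ whenever $0<d<n$. Then
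\[
H_{n,d}(\overline{\bA}/\sigma)=0\qquad\text{whenever } d<n.
\]
\end{theorem}

The hypothesis is printed in \cite{OJM} for all $d<n$. The bidegree $(1,0)$ has to be exempted, since $\sigma$ is indecomposable, and we will need no assumption on $\E_1$-homology in degree $0$.

The idea is to compare $\overline{\bA}$ with $\Bbbk[\sigma]$. Computing one triple tensor product in two ways shows that $\Bbbk\otimes_{\overline{\bA}}\Bbbk[\sigma]$ is a summand of the bar construction of $\overline{\bA}$, and an induction on degree does the rest. The debts of this argument to \cite{OJM} and to Randal-Williams \cite{RW25} are described in \Cref{credit}.

\medskip

We work in the derived $\infty$-category of $\N$-graded $\Bbbk$-modules, so all tensor products and cofibres are derived, and we write $\Sigma^{a,b}$ for $S^{a,b}_\Bbbk\otimes-$. Let $\bR=\Bbbk\oplus\bA$ be the unitalisation of $\bA$. It is an augmented $\E_2$-algebra, equivalent to $\overline{\bA}$ as an augmented $\E_1$-algebra. We use three standard facts.
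\begin{enumerate}
\item[(a)] The bar construction computes $\E_1$-homology: for $d\geq 0$ we have $H^{\E_1}_{n,d}(\bA)\cong H_{n,d+1}(\Bbbk\oR\Bbbk)$ \cite[Theorem 13.7]{GKRW}.
\item[(b)] As $\bR$ has no homology in negative degrees, left and right $\bR$-modules have Postnikov truncations, and the modules with homology only in degree $0$ form the ordinary category of graded $\Bbbk[\sigma]$-modules (as in \cite[Proposition 7.1.1.13]{HA}). In particular, if a module has homology in just one bidegree, then $\bR$ acts on it through the augmentation $\bR\to\Bbbk$.
\item[(c)] An $\E_2$-algebra is an $\E_1$-algebra in $\E_1$-algebras \cite[Theorem 5.1.2.2]{HA}. Thus there is a map of $\E_1$-algebras $\mu\colon\bR\otimes\bR\to\bR$ which restricts to the identity on each factor.
\end{enumerate}

By (c), $\mu$ is a map of $\bR$-bimodules if we let $\bR$ act on both sides of the second factor of its source. Hence so is
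\[
s\colon \Sigma^{1,0}\bR\xrightarrow{\ \sigma\otimes\operatorname{id}\ }\bR\otimes\bR\xrightarrow{\ \mu\ }\bR.
\]
Since $s(1)=\sigma$, this is right multiplication by $\sigma$ as a map of left modules, and left multiplication by $\sigma$ as a map of right modules.

\begin{definition}
Let $\bC$ be the cofibre of $s$. It is an $\bR$-bimodule, with underlying left module $\overline{\bA}/\sigma$. Let $\bP=\tau_{\leq 0}\bR=\Bbbk[\sigma]$ and $\bI=\tau_{\geq1}\bR$, so that there is a cofibre sequence of left $\bR$-modules
\begin{equation}\label{seq}
\bI\longrightarrow\bR\longrightarrow\bP.
\end{equation}
\end{definition}

The left module $\bC\oR\bP$ is the cofibre of multiplication by $\sigma$ on $\Bbbk[\sigma]$. Its homology is therefore $\Bbbk$ in bidegree $(0,0)$, and by (b) there is an equivalence of left $\bR$-modules
\begin{equation}\label{CP}
\bC\oR\bP\simeq\Bbbk.
\end{equation}

The following lemma is the heart of the proof.

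\begin{lemma}\label{split}
There is an equivalence
\[
\Bbbk\oR\Bbbk\ \simeq\ (\Bbbk\oR\bP)\oplus\Sigma^{1,1}(\Bbbk\oR\bP).
\]
Consequently, $H_{n,d}(\Bbbk\oR\bI)$ is a direct summand of $H^{\E_1}_{n,d}(\bA)$ for $d>0$. It is zero for $d\leq 0$.
\end{lemma}

\begin{proof}
The right module $\Bbbk\oR\bC$ is the cofibre of the map of right $\bR$-modules $\Bbbk\oR s\colon\Sigma^{1,0}\Bbbk\to\Bbbk$. Source and target both lie in degree $0$, but in different gradings, so this map is null by (b). Thus $\Bbbk\oR\bC\simeq\Bbbk\oplus\Sigma^{1,1}\Bbbk$ as right $\bR$-modules. Together with \eqref{CP}, this gives
\[
\Bbbk\oR\Bbbk\ \simeq\ \Bbbk\oR\bC\oR\bP\ \simeq\ (\Bbbk\oplus\Sigma^{1,1}\Bbbk)\oR\bP,
\]
which is the asserted splitting.

Applying $\Bbbk\oR-$ to \eqref{seq} shows that $H_{n,d}(\Bbbk\oR\bI)\cong H_{n,d+1}(\Bbbk\oR\bP)$ for $d>0$. By the splitting and (a), this is a summand of $H^{\E_1}_{n,d}(\bA)$. The last claim holds because $\bI$ has homology only in positive degrees.
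\end{proof}

We also need a standard connectivity estimate for tensor products, whose proof we include.

\begin{lemma}\label{tensor}
Let $\bN$ be a right and $\bM$ a left $\bR$-module, neither having homology in negative degrees. If $H_{n,d}(\bN\oR\bM)\neq0$, then there are $a,b,c\geq 0$ with $a\leq n$ and $b+c\leq d$ such that
\[
H_{a,b}(\bN)\neq0\qquad\text{and}\qquad H_{n-a,c}(\Bbbk\oR\bM)\neq0.
\]
\end{lemma}

\begin{proof}
Filter $\bN$ by its Postnikov tower up to degree $d$. Each layer is a shifted graded $\Bbbk[\sigma]$-module, which we filter by grading up to $n$. This exhibits $\bN$ as a finite iterated extension of modules of three kinds: one concentrated in degrees $>d$, some concentrated in gradings $>n$, and the modules $\Sigma^{a,b}H_{a,b}(\bN)$ with $0\leq a\leq n$ and $0\leq b\leq d$.

By the long exact sequences in homology, one of these pieces $\bQ$ has $H_{n,d}(\bQ\oR\bM)\neq0$. This rules out the first two kinds, so $\bQ=\Sigma^{a,b}H_{a,b}(\bN)$ with $H_{a,b}(\bN)\neq 0$. By (b),
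\[
\bQ\oR\bM\ \simeq\ \Sigma^{a,b}H_{a,b}(\bN)\otimes_\Bbbk(\Bbbk\oR\bM).
\]
If $H_{n-a,c}(\Bbbk\oR\bM)$ were zero for all $c\leq d-b$, the right-hand side would have no homology in bidegree $(n,d)$.
\end{proof}

The theorem follows by combining the two lemmas.

\begin{proof}[Proof of \Cref{main}]
Suppose that $H_{n,d}(\bC)\neq0$ for some $d<n$, and choose such a pair with $d$ as small as possible. Applying $\bC\oR-$ to \eqref{seq} and using \eqref{CP} gives a cofibre sequence
\[
\bC\oR\bI\longrightarrow\bC\longrightarrow\Bbbk.
\]
Since $H_{n,d}(\Bbbk)=0$, we have $H_{n,d}(\bC\oR\bI)\neq0$. \Cref{tensor} then provides $a,b,c$ with $b+c\leq d$ such that
\[
H_{a,b}(\bC)\neq0\qquad\text{and}\qquad H_{n-a,c}(\Bbbk\oR\bI)\neq0.
\]
By \Cref{split}, we have $c>0$ and $H^{\E_1}_{n-a,c}(\bA)\neq0$, so the hypothesis of the theorem forces $c\geq n-a$. Therefore
\[
b<d\qquad\text{and}\qquad b\leq d-(n-a)<a,
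\]
which contradicts the minimality of $d$.
\end{proof}

\begin{remark}
The proof works for any slope $\lambda>0$: if $H^{\E_1}_{n,d}(\bA)=0$ for $0<d<\lambda n$, then $H_{n,d}(\overline{\bA}/\sigma)=0$ for $d<\lambda n$. Indeed, starting from a minimal counterexample with $d<\lambda n$, we find $c>0$ and $c\geq\lambda(n-a)$. Hence $b<d$ and $b\leq d-\lambda(n-a)<\lambda a$, a contradiction as before.

For example, if $H^{\E_1}_{n,d}(\bA)=0$ for $d<n-1$ and $H^{\E_1}_{n,n-1}(\bA)=0$ for $2\leq n\leq m$, then we may take $\lambda=\frac{m}{m+1}$; compare \cite[Proposition 5.1]{KMP} and the closing remarks of \cite{OJM}. For $m=1$ this is the range of the generic stability theorem \cite[Theorem 18.1]{GKRW}, obtained here without using the homology of the braid groups.
\end{remark}

\begin{remark}
The $\E_2$-structure was used only to construct $s$. So \Cref{main} also holds for an $\E_1$-algebra $\bA$, provided that there is a bimodule map $\Sigma^{1,0}\bR\to\bR$ sending $1$ to $\sigma$. Some such condition is necessary. For $\Bbbk\neq0$, the free associative algebra on $\sigma$ and a class $\alpha$ of bidegree $(1,1)$ satisfies the other hypotheses, yet every $\sigma^{n-1}\alpha$ is non-zero modulo right multiples of $\sigma$. Centrality of the stabilising class is similarly essential in the stability theorems for Hurwitz spaces; see \cite{EVW} and, more recently, \cite{Ma}.
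\end{remark}

\begin{remark}\label{credit}
Our final induction is a form of the one proving \cite[Lemma 2]{OJM}, which transfers stability from the target of a map of $\E_2$-algebras to its source (see also \cite[Proposition 6.1]{KMP}). There it is applied to a map between auxiliary algebras, and its input on module cells is derived from $\E_2$-homology by \cite[Theorem 15.9]{GKRW}. We apply it to $\bR\to\Bbbk[\sigma]$.

This map also has a precedent. Over a field and under a finiteness assumption, Randal-Williams \cite{RW25} compares $\bR$ with the cobar construction on the Hopf algebra $\bigoplus_nH_{n,n}(\Bbbk\oR\Bbbk)$, and notes that slope $1$ stability holds when this Hopf algebra is exterior on one generator. In that case the cobar construction is $\Bbbk[\sigma]$, and his comparison map is ours.

The simplification lies in \Cref{split}, which obtains the input for the induction directly from $\E_1$-homology, over any ring. It makes the bialgebra structure and cobar construction of \cite{RW25} unnecessary for this theorem. It likewise replaces the auxiliary algebras of \cite{OJM}, the stability theorem for bounded symmetric powers, and the passage from $\E_1$-cells to $\E_2$-cells to module cells.
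\end{remark}

\end{document}
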